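\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dK}{\mathrm{d}_{\mathrm{Kob}}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Brody's theorem for analytic stacks]{Analytic stacks and Brody's theorem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borghesi and Tomassini proved that Brody and Kobayashi hyperbolicity are equivalent for compact Deligne--Mumford analytic stacks. We give a short, self-contained proof of their theorem, based on normal families and covering spaces. The entire curve is obtained directly in the stack, as a limit of descent data, so nothing has to be lifted from the coarse moduli space. Two objects at Kobayashi distance zero are shown to be isomorphic by exhibiting a descent datum common to both.
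\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every complex space carries the Kobayashi pseudodistance, defined by chains of holomorphic discs, and is called hyperbolic when this pseudodistance separates points \cite{Kob}. A hyperbolic space contains no nonconstant entire curve. Brody's theorem \cite{Br} is the converse for compact spaces.

Borghesi and Tomassini \cite{BT}, in work announced in \cite{BT0}, carried both properties over to an analytic stack $\Y$. They impose them on the \emph{holotopy presheaves} $\pi_0$ and $\pi_1$, which record the objects of $\Y$ over a variable complex space $U$ and their automorphisms. Kobayashi hyperbolicity thus has to separate nonisomorphic families over $U$, even when these agree at every point. The main theorem of \cite{BT} says that the two properties are equivalent if $\Y$ is compact and Deligne--Mumford. More precisely, Brody hyperbolicity of $\pi_0$ alone gives a bound $c(\Y;U)<+\infty$ on the derivatives of discs and makes both presheaves Kobayashi hyperbolic \cite[Theorem 8.1]{BT}. (We refer throughout to the arXiv version.)

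Their proof, the only one we know, goes through the coarse moduli space $Q(\Y)$, whose complex structure is the subject of a separate paper. A length function on $Q(\Y)$ is used to metrize the holotopy presheaves, and a case analysis shows that the resulting distances separate classes. Brody's reparametrization then yields an entire curve in $Q(\Y)$, which must be lifted to $\Y$. The lifting takes three further cases, according to how the curve meets the branch locus. It involves correcting transition functions to obtain a cocycle, extending maps across punctures, and an induction on strata with cell decompositions.

Here the same theorem is proved (Theorems \ref{KB} and \ref{main}) without the complex structure of $Q(\Y)$, the branch locus, or auxiliary distances on descent data. Two observations replace them. First, the rescaled discs already are morphisms to $\Y$, and we keep their descent data. Because the diagonal is proper, the transition functions converge together with the local lifts, and a limit of cocycles is a cocycle. Second, a short chain of discs transports local lifts of one object to local lifts of another, and there are only finitely many possible outcomes on each open set. If there are arbitrarily short chains, one choice of outcomes therefore gives the two objects the \emph{same} descent datum. Both observations rest on one elementary fact about paths, Lemma \ref{paths}.

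Several ingredients are borrowed. The rescaling is that of Brody and Zalcman \cite{Br,Za}, in a form without derivatives close to Gromov's selection lemma \cite{Gr} and to \cite[Lemma 1.3]{Be}. Chen \cite{Ch} obtains limits of maps of smooth orbifolds by applying Ascoli's theorem to local lifts. Lemma \ref{charts} is a weak form of the familiar local quotient structure of Deligne--Mumford stacks \cite[Section 3]{BN}, and the averaged cut-off function in Lemma \ref{dist} is the usual one on orbifolds. The dilations in Theorem \ref{KB} come from \cite{BT}. Campana and Winkelmann \cite{CW} proved a related Brody theorem for orbifold pairs; it concerns the distance between points, and its limit curve may fall into the orbifold divisor. None of these results is assumed below.

Sections \ref{prel} and \ref{hyp} recall the definitions. The proof occupies Sections \ref{top}--\ref{hard}, and Section \ref{coarse} deduces the criterion in terms of the coarse moduli space.

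\section{Preliminaries}\label{prel}

\subsection{Notation and definitions}
\begin{itemize}
\item As in \cite{BT}, complex spaces are Hausdorff and reduced, and stacks are taken on the site of such spaces with the usual open coverings. In particular, holomorphic maps that agree pointwise are equal.
\item $D(z,t)\subset\C$ is the open disc of centre $z$ and radius $t$. We put $\D_t=D(0,t)$ and $\D=\D_1$, and write $\varrho$ for the distance of the Poincar\'e metric $|dz|/(1-|z|^2)$.
\item An object of $\Y(T)$ is identified with a morphism $T\to\Y$.
\item A sequence of sets \emph{shrinks to} a point if every neighbourhood of the point contains all but finitely many of the sets.
\end{itemize}

\subsection{Analytic stacks}
An \emph{analytic stack} $\Y$ is a stack with representable diagonal and a smooth surjective morphism $p:X\to\Y$ from a complex space, called a presentation. It is \emph{Deligne--Mumford} if $p$ can be chosen \'etale, and in that case we always choose it so. The points of $X_1=X\times_\Y X$ are the \emph{arrows} $(x,x',\alpha)$, where $\alpha:p(x)\to p(x')$ is an isomorphism. The source and target maps $\partial_0,\partial_1:X_1\to X$ are local biholomorphisms when $p$ is \'etale. We write $m$ for the composition of arrows and put $j=(\partial_0,\partial_1):X_1\to X\times X$.

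Let $|\Y|$ be the set of isomorphism classes of points of $\Y$, with the quotient topology given by $q:X\to|\Y|$. A morphism $f:T\to\Y$ factors locally through $X$, so it induces a continuous map $|f|:T\to|\Y|$.

\subsection{Descent data and holotopy presheaves}
Let $p$ be \'etale, $V\subset X$ open, and $f:T\to\Y$ a morphism. The projection
$$f^*V:=T\times_\Y V\longrightarrow T$$
is a local biholomorphism. Its fibre over $t$ consists of the pairs $(x,\alpha)$ with $x\in V$ and $\alpha:f(t)\to p(x)$ an isomorphism. A section over an open subset of $T$ is called a \emph{lift} of $f$ to $V$. Continuous sections are automatically holomorphic.

Given an automorphism $\phi$ of $f$ and two points $\xi=(x,\alpha)$, $\xi'=(x',\alpha')$ of $f^*X$ over the same $t$, put
\begin{equation}\label{bracket}
\langle\xi,\xi'\rangle_\phi=(x,x',\alpha'\circ\phi\circ\alpha^{-1})\in X_1 .
\end{equation}
The formula makes sense in families, so it defines a holomorphic map $f^*X\times_Tf^*X\to X_1$. It is compatible with base change and with isomorphisms of pairs $(f,\phi)$, that is, isomorphisms of objects which intertwine the automorphisms.

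If $\xi_a=(x_a,\alpha_a)$ are lifts of $f$ on the members of an open covering of $T$, the \emph{transition functions} $\tau_{ab}=\langle\xi_a,\xi_b\rangle_{\mathrm{id}}$ satisfy
\begin{equation}\label{descent}
\partial_0\tau_{ab}=x_a,\qquad \partial_1\tau_{ab}=x_b,\qquad m(\tau_{ab},\tau_{bc})=\tau_{ac}.
\end{equation}
Conversely, since $\Y$ is a stack, holomorphic maps satisfying \eqref{descent}, a \emph{descent datum}, define a morphism $f:T\to\Y$ with $|f|=q\circ x_a$ on the domain of $x_a$.

\begin{defin}
For an analytic stack $\Y$ and a complex space $U$, let $\pi_0(U)$ be the set of isomorphism classes of objects $r\in\Y(U)$. Let $\pi_1(U)$ be the set of isomorphism classes of pairs $(r,\phi)$ with $\phi\in\Aut(r)$. These are the \emph{holotopy presheaves} of $\Y$.
\end{defin}

\begin{remark}\label{conventions}
The presheaf $\pi_1$ of \cite{BT} can be read in two other ways, and our theorems hold for both. If two pairs are identified as soon as their objects are isomorphic, as in the wording of \cite[Theorem 3.7]{BT}, one gets $\pi_0$ again. If the object is required to be a fixed base point $y$, as in \cite[Definition 3.1]{BT}, one gets the presheaf of holomorphic maps to $\Aut(y)$. For a Deligne--Mumford stack $\Aut(y)$ is discrete, so this presheaf is trivially hyperbolic in both of the senses below.
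\end{remark}

\section{Hyperbolicity}\label{hyp}

We recall the definitions of \cite[Sections 4 and 6]{BT}.

\subsection{Brody hyperbolicity}
A presheaf $\PP$ is \emph{Brody hyperbolic} if, for every $U$, the projection $\mathrm{pr}:\C\times U\to U$ induces a bijection $\PP(U)\to\PP(\C\times U)$. An analytic stack is Brody hyperbolic if $\pi_0$ and $\pi_1$ are. Taking $U$ to be a point, we see that Brody hyperbolicity of $\pi_0$ implies
\begin{equation}\tag{B}\label{B}
|f|\ \text{is constant for every morphism}\ f:\C\to\Y .
\end{equation}

\subsection{Kobayashi hyperbolicity}
A \emph{chain} from $r$ to $s$ in $\PP(U)$ consists of sections $F_1,\dots,F_k\in\PP(\D\times U)$ and points $z_l,w_l\in\D$ such that
$$r=F_1|_{z_1},\qquad F_l|_{w_l}=F_{l+1}|_{z_{l+1}}\quad(l<k),\qquad F_k|_{w_k}=s,$$
where $F|_z$ is the restriction to $\{z\}\times U$. Its length is $\sum_l\varrho(z_l,w_l)$. Let $\dK(r,s)$ be the infimum of the lengths of such chains, or $+\infty$ if there are none. The presheaf is \emph{Kobayashi hyperbolic} if, for every $U$, the equality $\dK(r,s)=0$ implies $r=s$. An analytic stack is Kobayashi hyperbolic if $\pi_0$ and $\pi_1$ are. In particular $\dK$ is defined on $|\Y|=\pi_0(\mathrm{pt})$.

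\subsection{The derivative bound}
Fix a morphism $\kappa:\Y\to Q$ to a complex space, and a length function $H$ on $Q$, that is, a continuous, absolutely homogeneous function on tangent vectors which is positive on the nonzero ones. In \cite{BT}, $Q$ is the coarse moduli space, but any $Q$ will do. Put
$$c(\Y;U)=\sup\,(1-|z|^2)\,H\Big(\frac{\partial(\kappa\circ F)}{\partial z}(z,u)\Big),$$
the supremum being over $F\in\Y(\D\times U)$ and $(z,u)\in\D\times U$.

\section{Topological structures}\label{top}

\subsection{Compactness}
Following \cite[Section 5]{BT}, $\Y$ is \emph{compact} if every covering by open substacks has a finite subcovering and $j$ is proper for some presentation. Then $j$ is proper for every presentation: any presentation factors locally through the given one, so its $j$ is, locally on the target, a base change of a proper map.

Let $\Y$ be compact and Deligne--Mumford. The map $q$ is open, because $q^{-1}q(V)=\partial_1(\partial_0^{-1}V)$. The equivalence relation $j(X_1)$ is closed, so $|\Y|$ is Hausdorff. Open subsets of $|\Y|$ define open substacks, so $|\Y|$ is compact. Replacing $X$ by a disjoint union of finitely many local models, we assume that \emph{$X$ is a locally closed analytic subset of some $\C^N$}.

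For $x\in X$ and $K\subset X$ compact, $j^{-1}(\{x\}\times K)$ is a compact subset of a fibre of $\partial_0$, hence finite. Therefore $q$ has discrete fibres, and so does
$$q_1=q\circ\partial_0:X_1\to|\Y| .$$

\subsection{Charts and paths}
A \emph{chart} is an open set $V\Subset X$ for which there is an integer $n\ge1$ such that, for every $f:T\to\Y$, the map $f^*V\to T$ is an $n$-sheeted covering of $|f|^{-1}(q(V))$.

\begin{lemma}\label{charts}
The sets $q(V)$, with $V$ a chart, form a basis of the topology of $|\Y|$.
\end{lemma}

\begin{proof}
Let $x\in X$, and let $n$ be the number of arrows from $x$ to $x$. Cover these arrows by $n$ open sets on which $\partial_0$ is injective. As $j$ is closed, $x$ has arbitrarily small open neighbourhoods $W\Subset X$ such that these sets cover $j^{-1}(W\times W)$.

For $y\in|\Y|$ let $n(y)$ be the cardinality of $y^*W$. If $y=q(w)$ with $w\in W$, it is the number of arrows from $w$ into $W$; outside $q(W)$ it is zero. So $n(y)\le n$ everywhere, with equality at $q(x)$. The fibre cardinality of a local homeomorphism of Hausdorff spaces is lower semicontinuous. Applying this to $p^*W\to X$, we see that $O=\{y:n(y)=n\}$ is open. Put $V=W\cap q^{-1}(O)$, so that $q(V)=O$. For every $f$, the local homeomorphism $f^*V\to |f|^{-1}(O)$ has Hausdorff source and exactly $n$ points in each fibre. Hence it is a covering.
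\end{proof}

\begin{lemma}\label{paths}
Let $\gamma_\nu$ be paths in $X_1$ whose initial points tend to $e$ and whose final points tend to $e'$. If the images of the paths $q_1\circ\gamma_\nu$ shrink to a point, then $e=e'$.
\end{lemma}

\begin{proof}
That point must be $q_1(e)$. If $e\neq e'$, choose a compact neighbourhood $E$ of $e$ which contains neither $e'$ nor any other point of the fibre of $q_1$ through $e$. For large $\nu$ the path $\gamma_\nu$ starts in $E$ and ends outside it, so it meets the boundary $\partial E$. This is impossible, because $q_1(\partial E)$ is a compact set not containing $q_1(e)$.
\end{proof}

\section{From Kobayashi to Brody hyperbolicity}

This direction is formal and needs no compactness.

\begin{theorem}\label{KB}
Every Kobayashi hyperbolic presheaf is Brody hyperbolic. Hence the same is true of analytic stacks.
\end{theorem}

\begin{proof}
Let $i:U\to\C\times U$ be the zero section. Since $i^*\mathrm{pr}^*=\mathrm{id}$, the map $\mathrm{pr}^*$ is injective. Given $r\in\PP(\C\times U)$, let $F_\nu$ be its pullback by
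$$\D\times\C\times U\to\C\times U,\qquad(\lambda,z,u)\mapsto(\nu\lambda z,u)\qquad(\nu\ge2).$$
Then $F_\nu|_0=\mathrm{pr}^*i^*r$ and $F_\nu|_{1/\nu}=r$. So $\dK(\mathrm{pr}^*i^*r,r)\le\varrho(0,1/\nu)\to0$, and $r=\mathrm{pr}^*i^*r$.
\end{proof}

\section{From compactness and Brody hyperbolicity to Kobayashi hyperbolicity}\label{hard}

\begin{theorem}\label{main}
Let $\Y$ be a compact Deligne--Mumford analytic stack. Suppose that $\pi_0$ is Brody hyperbolic, or merely that \eqref{B} holds. Then
\begin{itemize}
\item[i)] $c(\Y;U)$ is bounded by a finite constant independent of $U$;
\item[ii)] $\pi_0$ and $\pi_1$ are Kobayashi hyperbolic.
\end{itemize}
\end{theorem}

The proof has three steps, and the hypotheses of the theorem are in force in all of them.

\subsection{Step 1: a uniform radius for discs}

\begin{prop}\label{radius}
For every open covering of $|\Y|$ there is $\delta\in(0,1)$ such that, for every $f:\D\to\Y$, the set $|f|(\D_\delta)$ lies in one member of the covering.
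\end{prop}

\begin{proof}
By Lemma \ref{charts} and compactness, we may assume that the covering consists of finitely many sets $O_i=q(V_i)$, with $V_i$ charts. Call a disc \emph{small} for a morphism $f$ if $|f|$ maps it into some $O_i$. On a small disc $f$ has a lift to some $V_i$, since discs are simply connected. Suppose that the statement fails, and choose $f_\nu:\D\to\Y$ for which $\D_{1/(4\nu)}$ is not small.

\emph{Rescaling.} For fixed $\nu$, consider the discs $D(z,t)$ that are not small for $f_\nu$ and satisfy $|z|+2\nu t\le1/2$. The disc $\D_{1/(4\nu)}$ is one of them. Their radii have a positive infimum, by Lebesgue's covering lemma on $\overline{\D}_{1/2}$. Choose one, $D(z_\nu,t_\nu)$, whose radius is less than twice the infimum. If $|w|\le\nu$, then $D(z_\nu+t_\nu w,t_\nu/2)$ satisfies the same inequality and has radius below the infimum, so it is small. Thus, for the morphism
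$$g_\nu(w)=f_\nu(z_\nu+t_\nu w),\qquad w\in\D_{2\nu},$$
the disc $\D$ is not small, while $D(w,1/2)$ is small whenever $|w|\le\nu$.

\emph{The limit.} Cover $\C$ by countably many discs $D_a$ of radius $1/2$, and let $K\subset X$ be the compact set $\bigcup_i\overline{V_i}$. For each $a$ and all large $\nu$, choose a lift of $g_\nu$ on $D_a$ to one of the $V_i$. We obtain holomorphic maps
$$x_a^\nu:D_a\to K,\qquad \tau_{ab}^\nu:D_a\cap D_b\to j^{-1}(K\times K)$$
satisfying \eqref{descent}. By Montel's theorem and a diagonal argument, we may assume that each sequence $(x_a^\nu)_\nu$ converges locally uniformly to a holomorphic map $x_a:D_a\to K$.

The set $j^{-1}(K\times K)$ is compact and metrizable, and each sequence $(\tau^\nu_{ab})_\nu$ is equicontinuous. Indeed, if equicontinuity failed at $w$, then along a subsequence there would be points $w_\nu\to w$ such that $\tau_{ab}^\nu(w)$ and $\tau_{ab}^\nu(w_\nu)$ have different limits. But the paths $\tau_{ab}^\nu([w,w_\nu])$ are mapped by $\partial_0$ to $x_a^\nu([w,w_\nu])$, and these shrink to $x_a(w)$. This contradicts Lemma \ref{paths}.

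By Ascoli's theorem and a second diagonal argument, we may assume that each $(\tau_{ab}^\nu)_\nu$ converges locally uniformly. The limit $\tau_{ab}$ is holomorphic by Weierstrass' theorem. The equations \eqref{descent} pass to the limit, so $(x_a,\tau_{ab})$ is the descent datum of a morphism $g:\C\to\Y$.

By \eqref{B}, $|g|$ is constant, with value in some $O_i$. So every $x_a$ takes its values in the open set $q^{-1}(O_i)$. Cover $\overline\D$ by finitely many compact sets, each contained in some $D_a$. Uniform convergence on these sets gives $|g_\nu|(\overline\D)\subset O_i$ for large $\nu$. Then $\D$ is small for $g_\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm i)}]
With $K$ and $\delta$ as above, every $f:\D\to\Y$ has a lift $x:\D_\delta\to K\subset\C^N$. Cauchy's inequality bounds $x'(0)$ independently of $f$, so $x'(0)$ lies in a fixed compact set of tangent vectors to $X$. The continuous function $H\circ d(\kappa\circ p)$ is bounded on that set, so $H((\kappa\circ f)'(0))$ is bounded independently of $f$. Apply this to $f=F(\sigma(\cdot),u)$, with $F\in\Y(\D\times U)$, $u\in U$ and $\sigma\in\Aut(\D)$.
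\end{proof}

\subsection{Step 2: the distance between points}

\begin{lemma}\label{dist}
Let $O$ be a neighbourhood of $y\in|\Y|$. Then $y$ has a neighbourhood $O'$ at positive $\dK$-distance from $|\Y|\smallsetminus O$.
\end{lemma}

\begin{proof}
We may assume that $O=q(V)$ for an $n$-sheeted chart $V$, and that $y=q(x)$ with $x\in V$. Choose a smooth function $\chi\ge0$ on $\C^N$, with compact support and equal to $1$ near $x$, such that $L=X\cap\operatorname{supp}\chi$ is a compact subset of $V$. For $y'\in|\Y|$ put
$$h(y')=\sum_{(x',\alpha)\in y'^*V}\chi(x').$$
Then $h\ge1$ on a neighbourhood $O'$ of $y$, and $h=0$ outside the compact set $q(L)\subset O$.

Let $\delta$ be given by Proposition \ref{radius} for the covering $\{O,\ |\Y|\smallsetminus q(L)\}$, and let $f:\D\to\Y$. On $\D_\delta$, either $h\circ|f|$ vanishes, or $f^*V$ is a trivial covering and
$$h\circ|f|=\chi\circ x_1+\dots+\chi\circ x_n$$
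with $x_1,\dots,x_n:\D_\delta\to V$ holomorphic. Since $V$ is bounded, Cauchy's inequality bounds the differential of $h\circ|f|$ at $0$ by a constant $C>0$ independent of $f$. Composing $f$ with automorphisms of $\D$, we find that $h\circ|f|$ is $C$-Lipschitz for $\varrho$. Summing along chains, $h$ is $C$-Lipschitz for $\dK$. So the distance from $O'$ to $|\Y|\smallsetminus O$ is at least $1/C$.
\end{proof}

\subsection{Step 3: the distance between families}

\begin{proof}[Proof of Theorem \ref{main}, {\rm ii)}]
The morphism of presheaves $\pi_0\to\pi_1$, $r\mapsto(r,\mathrm{id})$, is injective and does not increase $\dK$. So it suffices to treat $\pi_1$. Let $(r,\phi)$ and $(s,\psi)$ be pairs over $U$ whose classes are joined by chains of lengths $\ell_\nu\to0$. We must construct an isomorphism between them.

Represent the $\nu$-th chain by pairs $(F_l,\Phi_l)$ over $\D\times U$ and points $z_l,w_l$, omitting $\nu$ from the notation. Fix isomorphisms of pairs over $U$ at its junctions and at its two ends. Let $I_l\subset\D$ be the geodesic segment from $z_l$ to $w_l$. For $u\in U$, the paths $|F_l|(I_l\times\{u\})$ join up to a path in $|\Y|$ from $|r|(u)$ to $|s|(u)$, which we call the \emph{$\nu$-th track} of $u$. All its points are within $\dK$-distance $\ell_\nu$ of $|r|(u)$. By Lemma \ref{dist}, the tracks of $u$ shrink to $|r|(u)$.

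\emph{Transport of lifts.} By Lemmas \ref{charts} and \ref{dist}, we can cover $U$ by connected open sets $U_a$, each with a chart $V_a$ and a lift $\xi_a$ of $r$ on $U_a$ to $V_a$, so that $|r|(U_a)$ is at positive distance from the complement of $q(V_a)$. Fix $a$. For large $\nu$, the $\nu$-th tracks of all points of $U_a$ lie in $q(V_a)$, so $F_l^*V_a$ is a covering over $I_l\times U_a$. By homotopy lifting, a section over $\{z_l\}\times U_a$ extends continuously to $I_l\times U_a$. Start from $\xi_a$ and extend it in this way for $l=1,2,\dots$, crossing the junctions by the fixed isomorphisms. We end with a lift $\eta_a^\nu$ of $s$ on $U_a$ to $V_a$.

Such lifts are sections of a finite covering of the connected space $U_a$, so they form a finite nonempty set $S_a$. Define $\eta_a^\nu\in S_a$ arbitrarily for the finitely many remaining $\nu$. The product $\prod_aS_a$ is compact, so the sequence $\big((\eta_a^\nu)_a\big)_\nu$ has a cluster point $(\eta_a)_a$. Thus, for any $a$ and $b$, there are infinitely many $\nu$ such that $\eta_a^\nu=\eta_a$ and $\eta_b^\nu=\eta_b$.

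\emph{Comparison of descent data.} Let $u\in U_a\cap U_b$, and take such a $\nu$, large. Apply $\langle\cdot,\cdot\rangle_{\Phi_l}$ to the two transported sections over $I_l\times\{u\}$. The resulting paths in $X_1$ match at the junctions, because \eqref{bracket} is compatible with isomorphisms of pairs. Together they form a path
$$\text{from}\quad\langle\xi_a(u),\xi_b(u)\rangle_\phi\quad\text{to}\quad\langle\eta_a(u),\eta_b(u)\rangle_\psi$$
which lies over the $\nu$-th track of $u$. The endpoints do not depend on $\nu$, and the tracks shrink to a point. By Lemma \ref{paths} the endpoints coincide. The same argument applies, with the same sections, when $\phi$, $\Phi_l$ and $\psi$ are replaced by identities. Hence
$$\langle\xi_a,\xi_b\rangle_\phi=\langle\eta_a,\eta_b\rangle_\psi,\qquad
\langle\xi_a,\xi_b\rangle_{\mathrm{id}}=\langle\eta_a,\eta_b\rangle_{\mathrm{id}}\qquad\text{on }U_a\cap U_b .$$

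Write $\xi_a=(x_a,\alpha_a)$ and $\eta_a=(x_a',\beta_a)$. The second equality says that $x_a=x_a'$ and $\alpha_b\alpha_a^{-1}=\beta_b\beta_a^{-1}$. So the isomorphisms $\beta_a^{-1}\alpha_a$ glue to an isomorphism $\theta:r\to s$. The first equality, for $a=b$, says that $\alpha_a\phi\alpha_a^{-1}=\beta_a\psi\beta_a^{-1}$, that is, $\theta\phi=\psi\theta$. Thus $(r,\phi)\cong(s,\psi)$.
\end{proof}

\section{Consequences for the coarse moduli space}\label{coarse}

\begin{cor}\label{cor}
For a compact Deligne--Mumford analytic stack $\Y$ the following are equivalent:
\begin{itemize}
\item[1)] $\Y$ is Kobayashi hyperbolic;
\item[2)] $\Y$ is Brody hyperbolic;
\item[3)] $\pi_0$ is Brody hyperbolic;
\item[4)] $\pi_0$ is Kobayashi hyperbolic;
\item[5)] every morphism $\C\to\Y$ induces a constant map to $|\Y|$.
\end{itemize}
They hold, in particular, if the coarse moduli space $Q(\Y)$ is hyperbolic.
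\end{cor}

\begin{proof}
Theorem \ref{KB} gives 1)$\Rightarrow$2) and 4)$\Rightarrow$3). Theorem \ref{main} gives 5)$\Rightarrow$1). The implications 1)$\Rightarrow$4) and 2)$\Rightarrow$3)$\Rightarrow$5) follow from the definitions. Finally, the morphism $\Y\to Q(\Y)$ is injective on $|\Y|$, so 5) holds if $Q(\Y)$ contains no nonconstant entire curve.
\end{proof}

\begin{remark}
These conditions also make $\mathrm{pr}^*:\Y(U)\to\Y(\C\times U)$ an equivalence of groupoids, which is the form of Brody hyperbolicity behind the simplicial definition in \cite[Section 4.1]{BT}. The functor is essentially surjective by 3). An isomorphism $\mathrm{pr}^*r\to\mathrm{pr}^*s$ is a holomorphic map $\C\times U\to\mathrm{Isom}(r,s)$ over $U$. The fibres of $\mathrm{Isom}(r,s)\to U$ are discrete, so this map is constant on each $\C\times\{u\}$ and comes from a unique isomorphism $r\to s$.
\end{remark}

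\begin{thebibliography}{99}

\bibitem{BN} K. Behrend, B. Noohi, \emph{Uniformization of Deligne--Mumford curves}, J. Reine Angew. Math. \textbf{599} (2006), 111--153; arXiv:math/0504309.

\bibitem{Be} F. Berteloot, \emph{Zalcman's renormalization lemma, Pinchuk's rescaling method, and Catlin's estimates revisited}, arXiv:2410.17633.

\bibitem{BT0} S. Borghesi, G. Tomassini, \emph{Hyperbolicity for Deligne--Mumford analytic stacks and Brody's theorem}, Rend. Lincei Mat. Appl. \textbf{23} (2012), 377--393.

\bibitem{BT} S. Borghesi, G. Tomassini, \emph{Analytic stacks and hyperbolicity}, Ann. Mat. Pura Appl. \textbf{196} (2017), 1273--1306; arXiv:1201.2535.

\bibitem{Br} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem{CW} F. Campana, J. Winkelmann, \emph{A Brody theorem for orbifolds}, Manuscripta Math. \textbf{128} (2009), 195--212; arXiv:math/0604571.

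\bibitem{Ch} W. Chen, \emph{On a notion of maps between orbifolds, I. Function spaces}, Commun. Contemp. Math. \textbf{8} (2006), 569--620; arXiv:math/0603671.

\bibitem{Gr} M. Gromov, \emph{Foliated Plateau problem, Part II: harmonic maps of foliations}, Geom. Funct. Anal. \textbf{1} (1991), 253--320.

\bibitem{Kob} S. Kobayashi, \emph{Hyperbolic Complex Spaces}, Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem{Za} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
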